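\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Px}{P_{\xi^{\perp}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\small

\title{\bf Optimal inequalities for the surface area and the quermassintegrals of hyperplane projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Giannopoulos, Koldobsky and Valettas bounded the minimal surface area, and more generally the minimal $p$-th
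quermassintegral, of the hyperplane projections of a convex body $K$ in $\R^n$ in terms of the same functional of $K$ and the
minimal surface area parameter $\partial_K$. We find the optimal form of their inequality, up to an absolute constant, as a function
of $n$, $p$ and $\partial_K$. Over all convex bodies the best constant has order $n^{(1/2-p/n)_+}$. The case $p=1$ answers one of their
questions, and for $p\gr n/2$ the dependence on the dimension disappears. We also lower the factor $2$ in their surface area inequality
to $1.92$, and show that in high dimensions it cannot be lowered to $1.34$.
\end{abstract}

\section{Introduction}

Koldobsky \cite{Kol} proved that every projection body $Z$ in $\R^n$ satisfies
\begin{equation}\label{eq:kol}
|Z|^{\frac1n}\min_{\xi\in S^{n-1}}S(\Px(Z))\ls b_nS(Z),\qquad b_n=\frac{(n-1)\omega_{n-1}}{n\omega_n^{(n-1)/n}}\simeq 1,
\end{equation}
with equality for the Euclidean ball $B_2^n$. Here $|\cdot|$ is volume, $S$ is surface area and $\omega_n=|B_2^n|$.
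Giannopoulos, Koldobsky and Valettas \cite[Theorem 1.1]{GKV} obtained a version for an arbitrary convex body $K$:
\begin{equation}\label{eq:gkv}
|K|^{\frac1n}\min_{\xi\in S^{n-1}}S(\Px(K))\ls 2\,\frac{b_n\partial_K}{n\omega_n^{1/n}}\,S(K)\ls\frac{C\partial_K}{\sqrt n}\,S(K).
\end{equation}
The parameter $\partial_K$ is the least surface area of a linear image of $K$ of volume $1$, and $2\sqrt n\ls\partial_K\ls Cn$.
They also treated the quermassintegrals $V_{n-p}(K)=V((K,n-p),(B_2^n,p))$. For $1\ls p\ls n-2$ put
\begin{equation}
\Lambda_p(K)=\frac{|K|^{\frac1n}}{V_{n-p}(K)}\,\min_{\xi\in S^{n-1}}V_{n-1-p}(\Px(K)),
\end{equation}
where the quermassintegral of the projection is computed in $\xi^\perp$. Then $\Lambda_p(B_2^n)\simeq1$, and
\cite[Theorem 5.2]{GKV}, whose case $p=1$ is \eqref{eq:gkv}, gives
\begin{equation}\label{eq:gkvp}
\Lambda_p(K)\ls\frac{Cp\,\partial_K}{\sqrt n}\ls C'p\sqrt n .
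\end{equation}
It is asked in \cite[Question 4.3]{GKV} whether $\Lambda_1(K)$ can be of order $\sqrt n$. These results are reviewed in
\cite{BL} and \cite{GKZ}, and we know of no later improvement.

We determine the correct order of $\Lambda_p$ in the whole range of the three parameters. The upper bound is as follows,
with $x_+=\max\{x,0\}$.

\begin{theorem}\label{th:upper}
There is an absolute constant $C>0$ such that, for all $1\ls p\ls n-2$ and all convex bodies $K$ in $\R^n$,
\begin{equation}\label{eq:main}
\Lambda_p(K)\ls C\,\min\Big\{\sqrt{\tfrac pn}\,\partial_K,\ \sqrt n\Big\}^{\left(1-\frac{2p}{n}\right)_+}.
\end{equation}
\end{theorem}

For small $p$ this replaces the factor $p$ in \eqref{eq:gkvp} by $\sqrt p$, and the general bound $p\sqrt n$ by $\sqrt n$.
For $p\gr n/2$, where the general bound in \eqref{eq:gkvp} is $n^{3/2}$, it gives an absolute constant, with no assumption on
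the body or on its position. None of these estimates can be improved.

\begin{theorem}\label{th:lower}
There are absolute constants $c,C_0>0$ such that, for all $1\ls p\ls n-2$ and all $\partial\gr C_0\sqrt n$, some convex body $K$ in
$\R^n$ satisfies $\partial_K\ls\partial$ and
\begin{equation}
\Lambda_p(K)\gr c\,\min\Big\{\sqrt{\tfrac pn}\,\partial,\ \sqrt n\Big\}^{\left(1-\frac{2p}{n}\right)_+}.
\end{equation}
\end{theorem}

In particular, the question from \cite{GKV} has an affirmative answer, and the best constants in the two bounds \eqref{eq:gkvp} are
\begin{equation}\label{eq:sup}
\sup_K\Lambda_p(K)\simeq n^{\left(\frac12-\frac pn\right)_+}\qquad\hbox{and}\qquad
\sup_K\frac{\sqrt n}{\partial_K}\,\Lambda_p(K)\simeq p^{\left(\frac12-\frac pn\right)_+}.
\end{equation}

By Theorem \ref{th:lower}, the order of \eqref{eq:gkv} is correct for every size of $\partial_K$, which leaves the
numerical factor. Let $\alpha_n$ be the least number that can replace the factor $2$ in \eqref{eq:gkv}. The ball gives
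$\alpha_n\gr1$, and \eqref{eq:kol} might suggest that $\alpha_n=1$. In high dimensions neither $1$ nor $2$ is the true value.

\begin{theorem}\label{th:constant}
For every $n\gr3$ and every convex body $K$ in $\R^n$,
\begin{equation}\label{eq:constant}
|K|^{\frac1n}\min_{\xi\in S^{n-1}}S(\Px(K))\ls\Big(1+\sqrt{1-\tfrac1{2\pi}}\,\Big)\frac{b_n\partial_K}{n\omega_n^{1/n}}\,S(K).
\end{equation}
Thus $\alpha_n<1.92$. On the other hand, $\liminf_{n\to\infty}\alpha_n\gr\Sigma/(\Sigma-1)>1.34$, where
$\Sigma=\sum_{j\gr0}2^{-j}\omega_j=3.92\ldots$
\end{theorem}

We do not determine the exact value of $\alpha_n$.

In Section 3 we replace the single quermassintegral by the Wills functional, which is the integral of a log-concave function,
and we prove two estimates for its projections. The first is a local form of Zhang's projection inequality and is responsible
for the factor $\sqrt p$. The second uses the Hessian of the squared distance from $K$ and is responsible for the transition at
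$p=n/2$. Theorem \ref{th:upper} is deduced in Section 4. The examples of Section 5 are built on Ball's construction
\cite[Theorem 5]{Ball-shadows} of a body all of whose hyperplane projections have large volume. Theorem \ref{th:constant} is
proved in Section 6.

\section{Notation and background}

We use the notation of \cite{GKV}. In particular, $P_F$ is the orthogonal projection onto $F\in G_{n,k}$, $\nu_{n,k}$ is the Haar
probability measure on $G_{n,k}$, and $h_K$ and $\sigma_K$ are the support function and the surface area measure of $K$.
The projection body is given by $h_{\Pi K}(\xi)=|\Px(K)|=\frac12\int|\langle\xi,u\rangle|\,d\sigma_K(u)$ for $\xi\in S^{n-1}$.
Positive absolute constants, not always the same, are written $c,C$, and $a\simeq b$ means $ca\ls b\ls Ca$.
Facts quoted without a reference can be found in \cite{Sch} or \cite{AGM}.

\medskip

\noindent{\bf 2.1. Mixed volumes}. Write $V_{n-1}(K,L)=V((K,n-1),L)$. The Aleksandrov--Fenchel inequality gives
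\begin{equation}\label{eq:AF}
\binom np V((K,n-p),(L,p))\ls\frac{|K|}{p!}\Big(\frac{nV_{n-1}(K,L)}{|K|}\Big)^p .
\end{equation}
It also implies (see \cite[Section 7.4]{Sch}) that, if $q(A,B)=V(A,B,K_3,\dots,K_n)$ for fixed convex bodies $K_i$, then
\begin{equation}\label{eq:quad}
\big[q(K,A)q(K,B)-q(K,K)q(A,B)\big]^2\ls\big[q(K,A)^2-q(K,K)q(A,A)\big]\big[q(K,B)^2-q(K,K)q(B,B)\big].
\end{equation}
We need the inequality of Fradelizi, Giannopoulos and Meyer \cite{FGM}: if $k=n-p$, $H\in G_{n,k}$ and $0\ls j\ls k$, then
\begin{equation}\label{eq:FGM}
\frac{V_{k-j}(P_H(K))}{|P_H(K)|}\ls\binom{p+j}{p}\frac{V_{n-j}(K)}{|K|}.
\end{equation}

\noindent{\bf 2.2. Intrinsic volumes}. The numbers $v_j(K)=\binom njV_j(K)/\omega_{n-j}$ do not depend on the ambient space.
They are monotone and do not increase under orthogonal projections, and balls minimize them among bodies of given volume. Moreover,
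\begin{equation}\label{eq:segment}
v_j(K+t[0,\xi])=v_j(K)+t\,v_{j-1}(\Px(K)),\qquad v_j(A\times B)=\sum_iv_{j-i}(A)v_i(B)
\end{equation}
for $\xi\in S^{n-1}$ and $t\gr0$. Kubota's formula reads
\begin{equation}\label{eq:kubota}
v_j(K)=\binom nj\frac{\omega_n}{\omega_j\omega_{n-j}}\int_{G_{n,j}}|P_H(K)|\,d\nu_{n,j}(H)\ls2^n\max_{H\in G_{n,j}}|P_H(K)|.
\end{equation}
It shows that $v_j(K)\ls\sum_iv_j(A_i)$ whenever $K$ is covered by compact convex sets $A_i$.

The sequence $j!\omega_j=2^j\pi^{(j-1)/2}\Gamma(\frac{j+1}2)$ is increasing and log-convex. Its consecutive ratios are of order
$\sqrt{j+1}$, and $(j!\omega_j)^{1/j}\simeq\sqrt j$. Since $V_j(K)$ is log-concave in $j$, so are $v_j(K)$, $j!v_j(K)$ and
$j!\omega_jv_{n-j}(K)$. The sequence $v_j(K)/V_j(K)$ is log-concave as well. In particular,
\begin{equation}\label{eq:vj}
v_j(rB_2^n)\ls\frac{(\sqrt{2\pi n}\,r)^j}{j!},\qquad j!\omega_jv_{n-j}(K)\ls|K|\Big(\frac{S(K)}{|K|}\Big)^j,
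\end{equation}
where we used $v_1(B_2^n)=n\omega_n/\omega_{n-1}\ls\sqrt{2\pi n}$.

Let $Z=\sum_i[0,y_i]$. For a set $J$ of $p$ indices, let $d_J$ be the $p$-dimensional volume of $\sum_{i\in J}[0,y_i]$ and
let $F_J$ be its span. Then
\begin{equation}\label{eq:zon}
v_p(Z)=\sum_Jd_J,\qquad\binom npV((K,n-p),(Z,p))=\sum_Jd_J\,|P_{F_J^\perp}(K)|.
\end{equation}
By approximation we apply consequences of these formulas to zonoids, in particular to ellipsoids.

\medskip

\noindent{\bf 2.3. The Wills functional}. Set $W(K)=\sum_{j=0}^nv_j(K)$. Hadwiger \cite{Had} observed that
\begin{equation}\label{eq:wills}
W(K)=\int_{\R^n}e^{-\pi d(x,K)^2}dx,
\end{equation}
where $d(x,K)$ is the Euclidean distance. The log-concavity of the integrand has been used to study intrinsic volumes
in \cite{LMNPT} and \cite{AHY}.

\medskip

\noindent{\bf 2.4. Ellipsoids}. If $K$ has minimal surface area among its volume preserving linear images, then
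$\int\langle u,\xi\rangle^2d\sigma_K(u)=S(K)/n$ for all $\xi\in S^{n-1}$ (Petty; see \cite{GP}). We also use the existence of
$M$-ellipsoids (V.~Milman; see \cite{MP} for bodies without symmetry): for every convex body $K$ in $\R^n$ there is an ellipsoid
$\mathcal E$ such that each of $K$ and $\mathcal E$ is covered by at most $C^n$ translates of the other.

\section{Projections and the Wills functional}

In this section and the next, $K$ is a convex body in $\R^n$, $v_j=v_j(K)$, and
\begin{equation}
s=\min_{\xi\in S^{n-1}}\frac{W(\Px(K))}{W(K)}\in(0,1].
\end{equation}
We first show that $s$ controls the corresponding ratio for the largest intrinsic volume.

\begin{lemma}\label{lem:mode}
If $1\ls k\ls n$ and $v_k=\max_jv_j$, then for every $\xi\in S^{n-1}$,
\begin{equation}
\frac{v_{k-1}(\Px(K))}{v_k(K)}\ls C\,\frac{W(\Px(K))}{W(K)}.
\end{equation}
\end{lemma}

\begin{proof}
For $1\ls j\ls n$ put
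\[
\rho_j=\frac{v_{j-1}(\Px(K))}{jv_j}=\frac{V((K,j-1),[0,\xi],(B_2^n,n-j))}{V_j(K)},
\]
where the equality follows from \eqref{eq:segment}. For $1\ls j\ls n-1$ let $\delta_j=\log\big(v_j^2/(v_{j-1}v_{j+1})\big)$.
Apply \eqref{eq:quad} with $A=B_2^n$ and $B=[0,\xi]$, the fixed bodies being $j-1$ copies of $K$ and $n-j-1$ copies of $B_2^n$.
Since $q(B,B)=0$ and $v_j/V_j(K)$ is log-concave, we get
\begin{equation}\label{eq:rho}
\Big(1-\frac{\rho_j}{\rho_{j+1}}\Big)^2\ls1-\frac{V_{j-1}(K)V_{j+1}(K)}{V_j(K)^2}\ls1-e^{-\delta_j}\ls\min\{1,\delta_j\}.
\end{equation}

Let $\ell\gr0$ be the largest integer such that $v_{k+\eps\ell}\gr v_k/e$ for some $\eps\in\{-1,1\}$, and fix this $\eps$.
By log-concavity $v_{k\pm i}\ls e^{-i/(\ell+1)}v_k$ for $i>\ell$, so $W(K)\ls C(\ell+1)v_k$. Put $m=\lfloor\ell/8\rfloor$.
The numbers $\log(v_{k+\eps i}/v_{k+\eps(i+1)})$, $0\ls i<\ell$, are non-negative and non-decreasing, and their sum is at most $1$.
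If $m\gr1$, the one with index $m$ is therefore at most $2/\ell$. Hence
\[
\sum_{i=1}^m\delta_{k+\eps i}\ls\frac2\ell,\qquad\hbox{and so}\qquad\sum_{i=1}^m\sqrt{\delta_{k+\eps i}}\ls\frac12 .
\]
By \eqref{eq:rho}, both $\rho_j/\rho_{j+1}$ and $\rho_{j+1}/\rho_j$ are at least $1-\sqrt{\delta_j}$, and the latter is also at
least $1/2$. Using the last bound for the first step when $\eps=1$, we obtain $\rho_{k+\eps i}\gr\rho_k/4$ for $0\ls i\ls m$.
For these $i$ we also have $k+\eps i\gr7k/8$ and $v_{k+\eps i}\gr v_k/e$. Thus
\[
W(\Px(K))=\sum_{j=1}^nj\rho_jv_j\gr c(m+1)k\rho_kv_k\gr c'k\rho_kW(K).\qedhere
\]
\end{proof}

The next lemma comes from restricting to a subspace the covariogram proof of Zhang's inequality \cite{Zhang}, given in
\cite{GZ} for bodies and in \cite{ABG} for log-concave functions.

\begin{lemma}\label{lem:zhang}
For every $1\ls m\ls n-1$ and $F\in G_{n,m}$,
\begin{equation}\label{eq:zhang}
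\frac{|K|}{|P_{F^\perp}(K)|}\ls\int_Fe^{-h_{\Pi K}(y)/|K|}dy\qquad\hbox{and}\qquad
\frac{W(K)}{W(P_{F^\perp}(K))}\ls\frac{m!\omega_m}{s^m}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be either $\mathbf 1_K$ or $e^{-\pi d(\cdot,K)^2}$, and let $K_t=\{f\gr t\}$. For a subspace $H$ put
$I(H)=\int_0^1|P_H(K_t)|\,dt$. This equals $|P_H(K)|$ in the first case and $W(P_H(K))$ in the second. Write $I=I(\R^n)$.
By Pr\'ekopa's theorem,
\[
g(y)=\int_{\R^n}\min\{f(x),f(x-y)\}\,dx=\int_0^1|K_t\cap(K_t+y)|\,dt
\]
is log-concave. As $r\downarrow0$, the quotient $|K_t\setminus(K_t+r\xi)|/r$ increases to $|\Px(K_t)|$. So $r\mapsto g(r\xi)$ has
right derivative $-I(\xi^\perp)$ at $0$, and
\[
g(r\xi)\ls I\exp\big(-rI(\xi^\perp)/I\big),\qquad r\gr0,\ \xi\in S^{n-1}.
\]
On the other hand, by Fubini's theorem and the Cauchy--Schwarz inequality,
\[
\int_Fg(y)\,dy=\int_0^1\int_{P_{F^\perp}(K_t)}|K_t\cap(x+F)|^2dx\,dt\gr\frac{I^2}{I(F^\perp)}.
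\]
Comparing the two estimates proves both assertions.
\end{proof}

Our second estimate uses the smoothness of the integrand in \eqref{eq:wills}.

\begin{proposition}\label{prop:hessian}
For every $1\ls k\ls n$ we have $v_k(K)\ls C^ns^{-2k}$.
\end{proposition}

Let $L=\sqrt{2\pi}K$ and $U(x)=\frac12d(x,L)^2$, and let $\mu$ be the probability measure with density proportional to $e^{-U}$.
The function $U$ is convex and $\nabla U$ is $1$-Lipschitz, so $0\ls\nabla^2U\ls{\rm Id}$ almost everywhere. The total variation
of $e^{-U}$ on a line is twice its maximum there. Hence \eqref{eq:wills} gives
$\int|\partial_\xi U|\,d\mu=\sqrt{2/\pi}\,W(\Px(K))/W(K)$, and
\begin{equation}\label{eq:eta}
\int(\partial_\xi U)^2d\mu\gr\eta:=\frac{s^2}2\qquad\hbox{for all }\xi\in S^{n-1}.
\end{equation}

\begin{lemma}\label{lem:tail}
If $P$ is an orthogonal projection of rank $m$, then $\int e^{-\tr(P\nabla^2U)}d\mu\ls e^{-\eta m/4}$.
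\end{lemma}

\begin{proof}
For $0\ls t\ls\frac12$ define
\[
U_t(x)=\sup_{y\in\R^n}\Big\{\langle x,y\rangle-h_L(y)-\tfrac12\|y\|_2^2+\tfrac t2\|Py\|_2^2\Big\},\qquad Z(t)=\int_{\R^n}e^{-U_t}.
\]
Then $U_0=U$, the supremum being attained at $y_0=\nabla U(x)$, and so $U_t\gr U+\frac t2\|P\nabla U\|_2^2$.
The function $U_t(x)$ is jointly convex in $(x,t)$, so $\log Z$ is concave. By \eqref{eq:eta} its right derivative at $0$ is at
most $-\eta m/2$. Therefore $Z(1/2)\ls e^{-\eta m/4}Z(0)$.

The map $R(x)=x-\frac12P\nabla U(x)$ is a bi-Lipschitz bijection of $\R^n$. For every $y$ we have
\[
\langle x,y\rangle-h_L(y)-\tfrac12\|y\|_2^2\ls U(x)-\tfrac12\|y-y_0\|_2^2,\qquad
-\tfrac12\langle Py_0,y\rangle+\tfrac14\|Py\|_2^2\ls\tfrac14\|y-y_0\|_2^2,
\]
the first by strong concavity in $y$. Adding these gives $U_{1/2}(R(x))\ls U(x)$. Since $1-\lambda/2\gr e^{-\lambda}$ on $[0,1]$,
the Jacobian of $R$ satisfies $\det({\rm Id}-\frac12P\nabla^2U\,P)\gr e^{-\tr(P\nabla^2U)}$. Changing variables, we get
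$Z(1/2)\gr Z(0)\int e^{-\tr(P\nabla^2U)}d\mu$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:hessian}]
We construct a convex function with small oscillation and large Hessian on $L$. For $0<\eps\ls\frac12$ and $z\in\R^n$, let
$\mu_{\eps,z}$ be the image of $\mu$ under $x\mapsto(1-\eps)x+\eps z$. Its relative entropy with respect to $\mu$ is
\[
\Phi_\eps(z)=\int\big[U((1-\eps)x+\eps z)-U(x)\big]\,d\mu(x)-n\log(1-\eps)\gr0 .
\]
This is a convex $C^2$ function with $\nabla^2\Phi_\eps(z)=\eps^2\int\nabla^2U\,d\mu_{\eps,z}$. For $z\in L$ the integrand in its
definition is non-positive, so $\Phi_\eps(z)\ls2\eps n$.

Let $1\ls m\ls n$, $\eps_m=\eta m/(16n)$ and $z\in L$. By Jensen's inequality,
$\int\psi\,d\mu_{\eps,z}\ls\Phi_\eps(z)+\log\int e^\psi d\mu$ for bounded $\psi$. So Lemma \ref{lem:tail} yields
\[
\int\tr(P\nabla^2U)\,d\mu_{\eps_m,z}\gr\frac{\eta m}4-2\eps_mn=\frac{\eta m}8
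\]
for every orthogonal projection $P$ of rank $m$. Consequently the $m$-th smallest eigenvalue of $\nabla^2\Phi_{\eps_m}(z)$ is at
least $\eps_m^2\eta/8$. Let $\Phi$ be the sum of the $\Phi_{\eps_m}$ over $m=1,2,4,\dots$, $m\ls n$. On $L$ we have
$0\ls\Phi\ls\eta n/4$, and for every $i$ the $i$-th smallest eigenvalue of $\nabla^2\Phi$ is at least $c\eta^3(i/n)^2$.

We now estimate volumes by means of the gradient map, in the manner of \cite{Kla}. Let $A$ be a $k$-dimensional affine section
of $L$. Place the origin at the barycenter of $A$, and let $\phi$ be the restriction of $\Phi$ to $A$. By the interlacing of
eigenvalues,
\[
\det\nabla^2\phi\gr(c\eta^3)^k(k!/n^k)^2\gr c_1^n\eta^{3k}.
\]
For $z,z'\in\frac12A$ we have $\langle\nabla\phi(z),z'\rangle\ls\phi(z+z')-\phi(z)\ls\eta n/4$. Thus $\nabla\phi$ maps $\frac12A$
injectively into $\eta nA^\circ$, and the Blaschke--Santal\'o inequality gives
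\[
2^{-k}|A|\,c_1^n\eta^{3k}\ls(\eta n)^k|A^\circ|\ls\frac{(\eta n)^k\omega_k^2}{|A|}\ls\frac{C^n\eta^k}{|A|}.
\]
Hence $|A|\ls C^n\eta^{-k}$. The same bound, with another $C$, follows for the $k$-dimensional sections of an $M$-ellipsoid
$\mathcal E$ of $K$, because $\mathcal E$ is covered by $C^n$ translates of $K$. The largest $k$-dimensional projection of an
ellipsoid has the same volume as its largest section. Since $K$ is covered by $C^n$ translates of $\mathcal E$, the
result follows from \eqref{eq:kubota}.
\end{proof}

\section{Quermassintegrals of hyperplane projections}

Fix $1\ls p\ls n-2$ and put
\[
k=n-p,\qquad D=\min\big\{\sqrt{p/n}\,\partial_K,\sqrt n\big\}.
\]
The quantities $\Lambda_p(K)$ and $\partial_K$ are invariant under dilations. Since $v_j(tK)=t^jv_j(K)$ and $(v_j)$ is log-concave,
we may and do assume that $v_k=\max_jv_j$. The following bound complements Proposition \ref{prop:hessian} when $s$ is small.

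\begin{proposition}\label{prop:small}
If $p\ls n/2$, then $v_k\ls C^n(D/s)^k$.
\end{proposition}

\begin{proof}
Let $[x,y]\subseteq K$ be a segment of direction $\xi$. From $K+t[x,y]\subseteq(1+t)K$ and \eqref{eq:segment} we get, as $t\to0$,
that $\|x-y\|_2W(\Px(K))\ls nW(K)$. So $K$ lies in a ball of radius $n/s$, and \eqref{eq:vj} gives $v_k\ls C^n(\sqrt n/s)^k$.
It remains to treat the case $D=\sqrt{p/n}\,\partial_K\ls\sqrt n$.

We first bound all $k$-dimensional projections of $K$ from below. The log-concavity of $j!\omega_jv_{n-j}$, together with
$v_{k-1}\ls v_k$, shows that $v_{n-j-1}/v_{n-j}\ls C\sqrt{(p+1)/(j+1)}$ for $j\gr p$. This is at most $1/4$ for $j\gr C'p$.
As $v_k$ is the largest term, $\sum_j2^jv_{n-j}\ls C^pv_k$. For $H\in G_{n,k}$, inequality \eqref{eq:FGM} and
$\binom kj\ls\binom nj$ now give
\[
W(P_H(K))\ls\frac{|P_H(K)|}{|K|}\sum_{j=0}^k2^{p+j}v_{n-j}\ls C^p\,\frac{|P_H(K)|}{|K|}\,W(K).
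\]
By Lemma \ref{lem:zhang} with $F=H^\perp$,
\begin{equation}\label{eq:allproj}
|P_H(K)|\gr\Big(\frac{cs}{\sqrt p}\Big)^p|K|\qquad\hbox{for all }H\in G_{n,k}.
\end{equation}

Write $K=T(K_0)$, where $|K_0|=1$ and $S(K_0)=\partial_K$, and let $\mathcal E=T(B_2^n)$. Then
$nV_{n-1}(K,\mathcal E)=\partial_K|K|$. Let $\tau$ be the geometric mean of the $k$ largest singular values of $T$. The ellipsoid
$\mathcal E$ has a $k$-dimensional section of volume $|\tau B_2^k|$, and $B_2^k$ contains a cube of side $2/\sqrt k$. Since $p\ls k$,
\[
p!\,v_p(\mathcal E)\gr p!\binom kp\Big(\frac{2\tau}{\sqrt k}\Big)^p\gr(c\tau\sqrt n)^p .
\]
Combining \eqref{eq:zon}, \eqref{eq:allproj} and \eqref{eq:AF}, we obtain $(cs/\sqrt p)^p\,p!\,v_p(\mathcal E)\ls\partial_K^p$.
Hence $\tau\ls CD/s$.

Finally we bound the projections of $K_0$ from above. Let $H\in G_{n,k}$ and $B=B_2^n\cap H^\perp$. Since $\sigma_{K_0}$ is
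isotropic, $nV_{n-1}(K_0,B)=\int\|P_{H^\perp}u\|_2\,d\sigma_{K_0}(u)\ls\sqrt{p/n}\,\partial_K\ls\sqrt n$. By \eqref{eq:zon} and
\eqref{eq:AF},
\[
|P_H(K_0)|=\frac1{\omega_p}\binom npV((K_0,k),(B,p))\ls\frac{n^{p/2}}{p!\omega_p}\ls\Big(\frac{Cn}p\Big)^{p/2}\ls C_1^n .
\]
We have $P_HT=P_HTP_{T^*H}$, and $P_HT$ multiplies $k$-dimensional volume by at most $\tau^k$. Therefore
$|P_H(K)|\ls C_1^n\tau^k$ for all $H\in G_{n,k}$, and \eqref{eq:kubota} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:upper}]
Since $j!v_j$ is log-concave and $v_{k+1}\ls v_k$, we have $n!|K|\ls k!(k+1)^{n-k}v_k\ls(k+1)^nv_k$. Thus
$|K|^{1/n}\ls C\frac knv_k^{1/n}$. Passing to intrinsic volumes and using Lemma \ref{lem:mode}, we get
\begin{equation}\label{eq:lambda}
\Lambda_p(K)=\frac nk\,|K|^{\frac1n}\min_{\xi\in S^{n-1}}\frac{v_{k-1}(\Px(K))}{v_k(K)}\ls Cs\,v_k^{1/n}.
\end{equation}
Proposition \ref{prop:hessian} gives $\Lambda_p(K)\ls Cs^{\frac{2p}n-1}$. This proves \eqref{eq:main} if $p\gr n/2$, because
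$s\ls1$. It also proves it if $p<n/2$ and $s\gr1/D$. In the remaining case Proposition \ref{prop:small} gives
$\Lambda_p(K)\ls Cs^{\frac pn}D^{1-\frac pn}\ls CD^{1-\frac{2p}n}$.
\end{proof}

\section{Bodies with large hyperplane projections}

For $p\gr n/2$ the ball proves Theorem \ref{th:lower}. For smaller $p$ we use the next result.

\begin{theorem}\label{th:example}
Let $n\gr3$, $1\ls p\ls n/2$ and $\sqrt{p/n}\ls\beta\ls1$. There is a convex body $K$ in $\R^n$ such that
\begin{equation}
\partial_K\ls\frac{C_0\beta n}{\sqrt p}\qquad\hbox{and}\qquad\Lambda_p(K)\gr c\,\beta\sqrt n\;p^{-p/n},
\end{equation}
where $c>0$ and $C_0\gr1$ are absolute constants.
\end{theorem}

Since $p\ls\beta^2n$, the last quantity is at least $c(\beta\sqrt n)^{1-2p/n}$. Theorem \ref{th:lower} follows on choosing
$\beta=\min\{1,\partial\sqrt p/(C_0n)\}$.

Put $k=n-p\gr2$. The body will be a thin cap over a $k$-dimensional base $M$ with large projections. The base governs $\Lambda_p$.
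The sections parallel to it are rounded off, which makes $\partial_K$ small.

\begin{lemma}\label{lem:base}
If a convex body $K\subseteq\R^k\times\R^p$ contains $M\times\{0\}$, where $M$ is a convex body in $\R^k$, then
$v_{k-1}(\Px(K))\gr\min_{\theta\in S^{k-1}}|P_{\theta^\perp}(M)|$ for every $\xi\in S^{n-1}$.
\end{lemma}

\begin{proof}
The space $\xi^\perp$ contains a hyperplane of $\R^k$. Project further onto that hyperplane.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:example}]
{\it Step 1: the base.} We adapt the construction of \cite{Ball-shadows}. By Kashin's theorem there are two orthonormal bases of
$\R^k$, listed together as $u_1,\dots,u_{2k}$, such that $\sum_i|\langle u_i,\theta\rangle|\gr c\sqrt k$ for all $\theta\in S^{k-1}$.
After a small rotation of one basis, no two $u_i$ are parallel. For $a\in(0,\infty)^{2k}$ let
\[
M(a)=\{x\in\sqrt kB_2^k:\ |\langle x,u_i\rangle|\ls a_i\hbox{ for all }i\}.
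\]
Let $\mathbf 1=(1,\dots,1)$. By \v Sid\'ak's lemma, the intersection of the slabs $|\langle x,u_i\rangle|\ls1$ has standard Gaussian
measure at least $e^{-k}$. Its intersection with $C\sqrt kB_2^k$ thus has volume at least $e^{-k}/2$, and so $|M(\mathbf 1)|\gr c^k$.

The function $\log|M(a)|-\beta\sum a_i$ tends to $-\infty$ when some $a_i$ tends to $0$ or to $\infty$. Fix a point $a$ where it is
maximal, and set $M=M(a)$ and $M_\delta=M(a+\delta\mathbf 1)$. By maximality,
\begin{equation}\label{eq:M}
|M|\gr c^k,\qquad|M_\delta|\ls e^{2k\beta\delta}|M|\quad(\delta\gr0).
\end{equation}
As $\log|M_\delta|$ is concave in $\delta$, its right derivative is everywhere at most $2k\beta$. From
$M_\delta+\eps B_2^k\subseteq(1+\eps/\sqrt k)M_{\delta+\eps}$ we then get
\begin{equation}\label{eq:SM}
S(M_\delta)\ls3k|M_\delta|.
\end{equation}
Maximality also gives $|M(a-te_i)|\ls e^{-\beta t}|M|$. Letting $t\downarrow0$, we see that $M$ has facets with normals $\pm u_i$,
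each of area at least $\beta|M|/2$. By Cauchy's formula,
\begin{equation}\label{eq:PM}
|P_{\theta^\perp}(M)|\gr c\beta\sqrt k\,|M|\qquad\hbox{for all }\theta\in S^{k-1}.
\end{equation}

{\it Step 2: rounding.} Let $w(\tau)=-2\log(1-\tau_+^2)$ for $\tau<1$ and $w(\tau)=\infty$ for $\tau\gr1$. This function is convex
and non-decreasing. For $\delta>0$ define
\[
\Psi_\delta(x)=\sum_{i=1}^{2k}w(\tau_i),\qquad\tau_i=\frac{|\langle x,u_i\rangle|-a_i}\delta,
\]
on $\sqrt kB_2^k$, and $\Psi_\delta=\infty$ elsewhere. For $\ell>0$ put $M_{\delta,\ell}=\{\Psi_\delta\ls\ell\}$ and $M_{0,\ell}=M$.
These bodies increase with $\delta$, and $M\subseteq M_{\delta,\ell}\subseteq M_\delta$. The function $\delta\Psi_\delta(x)-\ell\delta$
is jointly convex for $\delta>0$, so $\{(x,\delta):\delta\gr0,\ x\in M_{\delta,\ell}\}$ is a closed convex set. Let
\[
Z_\delta=\int_{\R^k}e^{-\Psi_\delta}=\int_0^\infty|M_{\delta,\ell}|e^{-\ell}d\ell .
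\]
We claim that
\begin{equation}\label{eq:round}
\int_0^\infty S(M_{\delta,\ell})e^{-\ell}d\ell\ls C\big(\sqrt k+\sqrt{k\beta/\delta}\big)Z_\delta .
\end{equation}

Let $\E$ denote expectation with respect to the density $e^{-\Psi_\delta}/Z_\delta$. Since $\Psi_{2\delta}\ls\frac12\Psi_\delta$,
Jensen's inequality and \eqref{eq:M} give $\E\Psi_\delta\ls2\log(Z_{2\delta}/Z_\delta)\ls8k\beta\delta$. The density of
$\langle x,u_i\rangle$ is $e^{-w(\tau_i)}$ times an even log-concave function, which is non-increasing on $[0,\infty)$.
For every non-increasing $\rho\gr0$,
\[
\int_0^1(w')^2e^{-w}\rho=16\int_0^1\tau^2\rho(\tau)\,d\tau\ls128\int_0^{1/2}\tau^2\rho(\tau)\,d\tau\ls C\int_0^1we^{-w}\rho .
\]
Hence $\E\,w'(\tau_i)^2\ls C\,\E\,w(\tau_i)$. Because the $u_i$ form two orthonormal bases,
\[
\E\|\nabla\Psi_\delta\|_2^2\ls\frac2{\delta^2}\sum_i\E\,w'(\tau_i)^2\ls\frac{Ck\beta}\delta .
\]
By the co-area formula, the left side of \eqref{eq:round} equals $Z_\delta\E\|\nabla\Psi_\delta\|_2$ plus the integral of
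$e^{-\Psi_\delta}$ over $\sqrt kS^{k-1}$. The latter is at most $\sqrt kZ_\delta$, since $e^{-\Psi_\delta}$ is non-increasing along
rays. This proves \eqref{eq:round}.

\smallskip

{\it Step 3: the body and its minimal surface area.} Let $\Omega=\{z=(t,y)\in\R\times\R^{p-1}:\|y\|_2\ls t\ls\frac12\}$. This set
lies in $B_2^p$ and contains a ball of radius $1/8$. Put $\delta(t)=t/(8\beta(1-t))$ and, for $r>0$,
\[
K_{\ell,r}=\big\{(x,rz):\ z=(t,y)\in\Omega,\ x\in(1-t)M_{\delta(t),\ell}\big\}.
\]
This is a convex body, by Step 2 and because $(x,t)\mapsto(x,t)/(1-t)$ maps segments in $\{t<1\}$ to segments. It contains
$M\times\{0\}$ and $\frac12M\times r\Omega$. By Fubini's theorem,
\[
\frac{nV_{n-1}(K_{\ell,r},B_2^k)}{|K_{\ell,r}|}
=\frac{\int_0^{1/2}t^{p-1}(1-t)^{k-1}S(M_{\delta(t),\ell})\,dt}{\int_0^{1/2}t^{p-1}(1-t)^k|M_{\delta(t),\ell}|\,dt}.
\]
Integrate the numerator and the denominator against $e^{-\ell}d\ell$. By \eqref{eq:round}, for some $\ell$ the quotient is at most
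$C\sqrt k\,(1+\beta\int t^{-1/2}d\nu)$, where $\nu$ is the probability measure on $[0,\frac12]$ with density proportional to
$t^{p-1}(1-t)^kZ_{\delta(t)}$. We fix this $\ell$. The function $e^{4nt}(1-t)^kZ_{\delta(t)}$ is non-decreasing, so Chebyshev's
integral inequality gives
\[
\int t^{-1/2}d\nu\ls\frac{\int_0^{1/2}t^{p-3/2}e^{-4nt}dt}{\int_0^{1/2}t^{p-1}e^{-4nt}dt}
\ls\frac43\sqrt{4n}\,\frac{\Gamma(p-\frac12)}{\Gamma(p)}\ls C\sqrt{\frac np}.
\]
In the middle step we applied Markov's inequality to a gamma variable of mean $p/(4n)\ls1/8$. Since $\beta\gr\sqrt{p/n}$, the quotient
above is at most $C\beta n/\sqrt p$.

Let $K'=K_{\ell,\sqrt n}$. It lies in $\sqrt{2n}B_2^n$, so $|K'|^{1/n}\ls C$. It contains a translate of $\frac{\sqrt n}8B_2^p$, so
$nV_{n-1}(K',B_2^p)\ls8\sqrt n|K'|$. From $B_2^n\subseteq B_2^k\times B_2^p$ we obtain
\[
\partial_{K'}\ls|K'|^{\frac1n}\frac{S(K')}{|K'|}\ls C\Big(\frac{\beta n}{\sqrt p}+\sqrt n\Big)\ls\frac{C_0\beta n}{\sqrt p}.
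\]
The same bound holds for every $K_{\ell,r}$, as these bodies are linear images of one another.

\smallskip

{\it Step 4: the projections.} Take $K=K_{\ell,r}$ with $r=1/(100\sqrt p)$. By \eqref{eq:M},
$|K|\gr2^{-k}|M|(r/8)^p\omega_p\gr c^np^{-p}$. For an integer $0\ls j\ls k/2$, the part of $K$ where $j\ls kt\ls j+1$ lies in
$A_j\times r_jB_2^p$, with
\[
A_j=\Big(1-\frac jk\Big)M_{\frac{j+1}{4k\beta}},\qquad r_j=\frac{\sqrt2\,r(j+1)}k .
\]
By \eqref{eq:M} and \eqref{eq:SM}, $|A_j|\ls e^{(1-j)/2}|M|$ and $S(A_j)\ls6k|A_j|$. Then \eqref{eq:segment} and \eqref{eq:vj} give
\[
v_k(A_j\times r_jB_2^p)\ls|A_j|\sum_{i\gr0}(6k)^i\frac{(\sqrt{2\pi p}\,r_j)^i}{i!}\ls e^{(j+1)/4}|A_j| .
\]
Summing over $j$, we get $v_k(K)\ls C|M|$. By Lemma \ref{lem:base} and \eqref{eq:PM}, $v_{k-1}(\Px(K))\gr c\beta\sqrt n|M|$ for all
$\xi$. The identity in \eqref{eq:lambda}, which holds for every convex body, now gives $\Lambda_p(K)\gr c\beta\sqrt n\,p^{-p/n}$.
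\end{proof}

\begin{remark}
Step 4 applies equally, with $\beta=1$ and $t=\|z\|_2$, to the body $\{(x,rz):\|z\|_2\ls\frac12,\ x\in(1-\|z\|_2)M\}$. Hence the first
relation in \eqref{eq:sup}, and the answer to \cite[Question 4.3]{GKV}, remain valid for symmetric convex bodies.
\end{remark}

\section{Surface area of hyperplane projections}

The factor $2$ in \eqref{eq:gkv} comes from an inequality of \cite{GHP}, which is what one gets from \eqref{eq:quad} by discarding
$q(A,A)$ and $q(B,B)$. We keep one of these terms, using a reverse form of Minkowski's second inequality.

\begin{lemma}\label{lem:reverse}
If $n\gr3$ and $K$ is in the minimal surface area position, then $|K|\,V_{n-2}(K)\gr\frac1{2\pi}V_{n-1}(K)^2$.
\end{lemma}

\begin{proof}
Let $|K|=1$ and $F\in G_{n,2}$. Lemma \ref{lem:zhang} and the Blaschke--Santal\'o inequality in $F$ give
\[
\frac1{|P_{F^\perp}(K)|}\ls2\,|(P_F(\Pi K))^\circ|\ls\frac{2\pi^2}{|P_F(\Pi K)|}.
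\]
The coefficients in \eqref{eq:kubota} for $j=2$ and $j=n-2$ agree, so $v_{n-2}(K)\gr v_2(\Pi K)/(2\pi^2)$. By \eqref{eq:zon} and the
isotropy of $\sigma_K$,
\[
v_2(\Pi K)=\frac12\iint\sqrt{1-\langle u,u'\rangle^2}\,d\sigma_K(u)\,d\sigma_K(u')\gr\frac12\Big(1-\frac1n\Big)S(K)^2=\binom n2V_{n-1}(K)^2 .
\]
Since $v_{n-2}(K)=\binom n2V_{n-2}(K)/\pi$, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of \eqref{eq:constant}]
Let $|K|=1$. Choose $T\in SL(n)$ such that $T^{-1}(K)$ has minimal surface area, and set $\mathcal E=T(B_2^n)$ and
$q(A,B)=V((K,n-2),A,B)$. Then $q(K,\mathcal E)=\partial_K/n$, and $q(\mathcal E,\mathcal E)\gr q(K,\mathcal E)^2/(2\pi)$ by Lemma
\ref{lem:reverse}. From \eqref{eq:quad},
\[
q(B_2^n,\mathcal E)\ls\Big(1+\sqrt{1-\tfrac1{2\pi}}\,\Big)\frac{S(K)\,\partial_K}{n^2}.
\]
Next, $n(n-1)q(B_2^n,[0,\xi])=S(\Px(K))$. Since $\mathcal E$ is a zonoid and $v_1(\mathcal E)\gr v_1(B_2^n)$,
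\[
n(n-1)\,q(B_2^n,\mathcal E)\gr v_1(\mathcal E)\min_\xi S(\Px(K))\gr\frac{n\omega_n}{\omega_{n-1}}\min_\xi S(\Px(K)).
\]
These two estimates give \eqref{eq:constant}, because $b_n/(n\omega_n^{1/n})=(n-1)\omega_{n-1}/(n^2\omega_n)$.
\end{proof}

For the lower bound on $\alpha_n$, let $k=n-1\to\infty$. Choose $N=k^2$ vectors $u_i\in S^{k-1}$ such that
\[
\max_{i\ne j}|\langle u_i,u_j\rangle|=o(1),\qquad
\frac1N\sum_i|\langle u_i,\theta\rangle|=(1+o(1))\sqrt{\frac2{\pi k}}\quad\hbox{uniformly in }\theta\in S^{k-1}.
\]
Independent uniform vectors have both properties with probability tending to $1$. This follows from the subgaussian tails of
$\sqrt k\langle u_i,\theta\rangle$ and a union bound, over pairs and over a $k^{-1/4}$-net respectively. By Minkowski's existence
theorem there is a polytope $Q=\{x:|\langle x,u_i\rangle|\ls a_i,\ i\ls N\}$ whose $2N$ facets have equal areas. Dilate it so that
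$S(Q)=|Q|$. Then
\begin{equation}\label{eq:PQ}
|P_{\theta^\perp}(Q)|=(1+o(1))\frac{|Q|}{\sqrt{2\pi k}}\qquad\hbox{uniformly in }\theta\in S^{k-1}.
\end{equation}
Since $|Q|\ls2a_i|P_{u_i^\perp}(Q)|$, we have $\min_ia_i\to\infty$. Let $Q_t=\{x:|\langle x,u_i\rangle|\ls a_i-t,\ i\ls N\}$.

\begin{lemma}\label{lem:limit}
For fixed $j\gr0$, we have $v_{k-j}(Q_t)/|Q|\to2^{-j}e^{-t}/j!$ locally uniformly in $t\gr0$.
\end{lemma}

\begin{proof}
Call a set $J$ of facet normals of $Q$ admissible if it contains no antipodal pair. Admissible sets of fixed size have Gram matrices
tending uniformly to the identity. Let $F_J(t)$ be the subset of $Q_t$ on which the constraints belonging to $J$ are equalities.
Let $f_j(t)$ be the sum of the $(k-j)$-dimensional volumes of the $F_J(t)$ over admissible $J$ of size $j$, divided by $|Q|$.
For bounded $t$ and large $k$, every face of $Q_t$ of codimension $j$ equals $F_J(t)$ for exactly one such $J$, and its external
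angle is $(1+o(1))2^{-j}$. Hence
\[
v_{k-j}(Q_t)/|Q|=(1+o(1))2^{-j}f_j(t).
\]
By $Q_t\subseteq Q$ and \eqref{eq:vj}, each $f_j$ is bounded independently of $k$.

Let $y_J\in{\rm span}\,J$ satisfy $\langle y_J,u\rangle=1$ for $u\in J$. The polytopes $F_J(t)+ty_J$ lie in a fixed translate of
$J^\perp$. There they are defined by the constraints with normals $u\notin J\cup(-J)$. These induce distinct outer normals in $J^\perp$,
and move inwards with speeds $(1-\langle y_J,u\rangle)/\|P_{J^\perp}u\|_2=1+o(1)$. So $f_j$ is Lipschitz and
$-f_j'=(1+o(1))(j+1)f_{j+1}$ almost everywhere, with a uniform error term.

By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $j!f_j\to g_j$ locally uniformly for all
$j$. The limits satisfy $g_j\gr0$, $g_j'=-g_{j+1}$ and $g_0(0)=g_1(0)=1$. Thus $g_0$ is completely monotone, and so it is positive and
log-convex by Bernstein's theorem. It is also log-concave, by the Brunn--Minkowski inequality. Therefore $g_j(t)=e^{-t}$ for all $j$.
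\end{proof}

\begin{proof}[\bf Proof of the lower bound in Theorem \ref{th:constant}]
We round off $Q$ as in the planar Cheeger problem \cite{KL}. Let $L_t=Q_t+tB_2^k$ be the union of the balls of radius $t$ contained in
$Q$, and put $\varphi(t)=\sum_{j\gr0}2^{-j}\omega_jt^j/j!$. In Steiner's formula $|Q_t+\rho B_2^k|=\sum_j\omega_jv_{k-j}(Q_t)\rho^j$
the coefficients are at most $|Q|/j!$, by \eqref{eq:vj}. So Lemma \ref{lem:limit} gives, locally uniformly,
\[
|L_t|/|Q|\to e^{-t}\varphi(t),\qquad S(L_t)/|Q|\to e^{-t}\varphi'(t).
\]

Fix $R>0$ and let $K_r=\{(x,rt)\in\R^k\times\R:|t|\ls R,\ x\in L_{|t|}\}$. This is a convex body, because $L_t$ decreases with $t$ and
$(1-\lambda)L_t+\lambda L_{t'}\subseteq L_{(1-\lambda)t+\lambda t'}$. Take $K=K_{1/k}$. From $K\subseteq Q\times[-R/k,R/k]$ we get
$S(K)\ls(2+o(1))|Q|$. Since $S(\Px(K))=2v_{k-1}(\Px(K))$, Lemma \ref{lem:base} and \eqref{eq:PQ} show that
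\[
\frac{\min_\xi S(\Px(K))}{S(K)}\gr\frac{1+o(1)}{\sqrt{2\pi n}}=(1+o(1))\frac{b_n}{n\omega_n^{1/n}}.
\]
Hence $\alpha_n\gr(1+o(1))|K|^{1/n}/\partial_K$. We estimate $\partial_K$ using the linear image $K_k$, whose volume is $k^2|K|$:
\[
\frac{\partial_K}{|K|^{1/n}}\ls k^{\frac2n}\frac{S(K_k)}{|K_k|}
\ls k^{\frac2n}\,\frac{2k\int_0^RS(L_t)\,dt+2|Q|}{2k\int_0^R|L_t|\,dt}
\longrightarrow\frac{\int_0^Re^{-t}\varphi'(t)\,dt}{\int_0^Re^{-t}\varphi(t)\,dt}.
\]
The second inequality follows from $B_2^n\subseteq B_2^k\times[-1,1]$. As $R\to\infty$, the last quotient tends to $(\Sigma-1)/\Sigma$.
\end{proof}

\begin{question}
Does $\alpha_n$ converge, and if so to what limit? What is the first dimension in which $\alpha_n>1$?
\end{question}

\end{document}
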